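\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mnn}{{\mathbb M}^{2{\times}2}_{sym}}
\newcommand{\MD}{{\mathbb M}^{2{\times}2}_D}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ol}{\overline}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\muu}{{\boldsymbol\mu}}
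\newcommand{\ee}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\ww}{{\boldsymbol w}}
\newcommand{\pc}[2]{\langle #1,#2\rangle_{\C}}

\title[Globally stable evolutions in plasticity with softening]
{A short existence proof for globally stable evolutions in plasticity with softening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dal Maso, DeSimone, Mora, and Morini on the existence of globally stable quasistatic evolutions in planar elastoplasticity with softening. The elastic strain is found first, by successive projections onto a fixed convex subset of $L^2$. The generalized Young measures for all finite families of times are then given by one formula, in terms of a single measure which records when, where, and in which direction slip occurs. The proof uses no relaxation theorem, no compactness theorem for systems of Young measures, and no existence result in perfect plasticity.
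\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} quasistatic evolution, plasticity with softening, generalized Young measures, shear bands, sweeping process

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 74C05 (28A33, 49J45, 74G65)
}
\tableofcontents

\section{Introduction}

The variational theory of rate independent processes describes an evolution through two requirements, global stability and energy balance (see \cite{Mie}). When the energy is not convex, the approximate solutions may oscillate or concentrate, and these requirements have to be formulated for Young measures.

Such a formulation was given for plasticity with softening by Dal Maso, DeSimone, Mora, and Morini \cite{DDMM}. In their model a body $\Om\subset\R^2$ is driven by a displacement $\ww(t)$ imposed on a part of its boundary. The strain $Eu$ is the sum of an elastic part $e$ and a trace free plastic part $p$, and there is a scalar internal variable $z$. The stored energy is $\QQ(e)+\V(z)$, where $\QQ$ is quadratic and the density of $\V$ behaves like $-b_V|z|$ at infinity. Changes of $q:=(p,z)$ are penalized by a convex, positively one-homogeneous dissipation $\HH$.

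The main result of that paper, \cite[Theorem~4.7]{DDMM}, says that every stable initial state is the starting point of a globally stable evolution, in which $q$ is replaced by a compatible system of generalized Young measures. It is proved there by incremental minimization over such systems. This requires a relaxation theorem, based on the approximation results of \cite{Anz-Gia} and on iterated laminations, and structure theorems for the optimal measures. The passage to continuous time relies on the Helly theorem of \cite{DDMM-Y} and on the theory of perfect plasticity of \cite{DDM}. A simpler existence proof in perfect plasticity was later found by Solombrino \cite{Sol}, but we know of no other proof of the theorem with softening.

In this paper we prove the same theorem directly, from three elementary facts. First, every increment $\tilde q=(\tilde p,\tilde z)$ can be squeezed into thin shear bands, with an arbitrarily small change of the elastic strain (Lemma~\ref{bands}). It then no longer interacts with the previous state, and costs $\HH(\tilde q)-b_V\|\tilde z\|_1$. Second, as a consequence, stability reduces to the condition that $e$ belongs to a closed convex set $S\subset L^2$, which depends neither on $z$ nor on time (Proposition~\ref{stable}). The elastic strain can therefore be computed by itself, by projecting onto $S$ after each loading step. Third, by the Hahn--Banach Theorem each projection is produced, up to an arbitrarily small error, by an increment with the right cost (Lemma~\ref{dual}).

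We record the times, positions, and directions of these increments in a nonnegative measure, and let the time step tend to zero. The limit measure gives the whole system of Young measures through formula \eqref{formula}. The dissipation can be read off from this formula, so that the energy balance is obtained at once as an identity. Apart from general functional analysis and measure theory, we use only the compact embedding and the Poincar\'e--Korn inequality in $BD(\Om)$.

Several of these ideas have earlier sources. The link with perfect plasticity, and the fact that the Young measures evolve only at infinity, were discovered in \cite[Theorems~4.16 and~4.18]{DDMM} as properties of the solutions; here they guide the construction. Lemma~\ref{bands} is a localized version of the bands used for a constant strain in \cite[Section~5]{DDMM}; for related constructions see \cite{Con-Ort} and \cite{DeP-Rin}. Lemma~\ref{split} is a splitting of Brezis--Lieb type \cite{Bre-Lie}. The projection scheme and its convergence proof (Lemma~\ref{catch}) come from Moreau's theory of the sweeping process \cite{Mor77}. Finding the stress first and the strain afterwards is classical in perfect plasticity \cite{Mor76}; see \cite{Gud24} for the obstruction to an exact function-valued strain. For finite lattices of springs, softening is treated in \cite{Gud25} as a sweeping process whose constraint depends on the state. Our contribution is to combine a fixed constraint, approximate duality, and formula \eqref{formula} into a proof in which no minimization over Young measures takes place.

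We obtain the existence theorem in its full generality (Theorem~\ref{main}), and in fact without the smoothness and strict convexity of the yield surface or the concavity of the softening potential. The other results of \cite{DDMM}, which concern their incremental scheme and the structure of arbitrary solutions, are neither used nor reproved. Section~\ref{exa} illustrates the construction in the case of a homogeneous shear.

\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}
Let $\Om\subset\R^2$ be bounded, open, connected, and of class $C^2$, and let $\Ga_0\neq\emptyset$ be relatively open in $\partial\Om$. We write $\Mnn$ for the symmetric matrices, $\MD$ for those with zero trace, and $\odot$ for the symmetrized tensor product. The norm of $L^1$ and that of the space $M_b$ of bounded Radon measures are both written $\|\cdot\|_1$, and $q=q^a+q^s$ is the Lebesgue decomposition of a measure.

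\medskip\noindent{\bf Functions of bounded deformation.}
The space $BD(\Om)$ consists of the functions $u\in L^1(\Om;\R^2)$ whose symmetrized gradient $Eu$ is a bounded measure. Its norm $\|u\|_{BD}:=\|u\|_1+\|Eu\|_1$ is lower semicontinuous in $L^1$, and a bounded sequence converges weakly$^*$ as soon as it converges in $L^1$. We use two standard facts \cite[Chapter~II]{Tem}: the embedding of $BD(\Om)$ into $L^1(\Om;\R^2)$ is compact, and
\begin{equation}\label{korn}
\|u\|_{BD}\le C\|Eu\|_1\qquad\text{if the trace of $u$ vanishes on }\Ga_0\,.
\end{equation}

\medskip\noindent{\bf Generalized Young measures.}
We recall the definitions of \cite{DDMM-Y}. Given a finite dimensional Hilbert space $Y$, let $C^{hom}$ be the space of continuous functions $f(x,y,\eta)$ on $\ol\Om{\times}Y{\times}\R$ which are positively one-homogeneous in $(y,\eta)$. Let $M^+_*(Y)$ be the cone of positive linear functionals on $C^{hom}$. These are just the finite nonnegative measures on the product of $\ol\Om$ and the unit sphere of $Y{\times}\R$. The set $GY(\ol\Om;Y)$ of {\it generalized Young measures\/} consists of all $\mu\in M^+_*(Y)$ supported in $\{\eta\ge0\}$ such that
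\begin{equation}\label{proj}
\langle\varphi(x)\eta,\mu\rangle=\int_\Om\varphi\,dx
\end{equation}
for every continuous, and hence for every integrable Borel function $\varphi$. For $q\in M_b(\ol\Om;Y)$ and $r\in L^1(\Om;Y)$ we define $\delta_q\in GY(\ol\Om;Y)$ and $\omega_r\in M_*^+(Y)$ by
\begin{gather*}
\langle f,\delta_q\rangle:=\int_\Om f(x,q^a,1)\,dx+\int_{\ol\Om}f\big(x,\tfrac{dq^s}{d|q^s|},0\big)\,d|q^s|\,,\\
\langle f,\omega_r\rangle:=\int_\Om f(x,r,0)\,dx\,.
\end{gather*}

It is convenient to metrize weak$^*$ convergence. Fix functions $f_j\in C^{hom}$, $j\ge1$, which are $1$-Lipschitz in $(y,\eta)$ and span a dense subspace, with $f_1=|(y,\eta)|$. For $j\ge2$ one can take multiples of the homogeneous extensions of the monomials. Set
$$
|\mu|_w:=\sum_{j\ge1}2^{-j}|\langle f_j,\mu\rangle|\,.
$$
For $\mu_n,\mu\in M^+_*(Y)$ we have $\mu_n\wto\mu$ weakly$^*$ if and only if $|\mu_n-\mu|_w\to0$, since either condition bounds the masses $\langle f_1,\mu_n\rangle$. Moreover
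\begin{equation}\label{lip}
|\omega_r-\omega_{r'}|_w\le\|r-r'\|_1\,.
\end{equation}

\begin{lemma}\label{split}
Let $q\in M_b(\ol\Om;Y)$ and $r_n,r\in L^1(\Om;Y)$. If $r_n\to0$ in measure and $\omega_{r_n}\wto\omega_r$, then $\delta_{q+r_n}\wto\delta_q+\omega_r$.
\end{lemma}

\begin{proof}
Since $q+r_n$ and $q$ have the same singular part,
$$
\langle f_j,\delta_{q+r_n}-\delta_q-\omega_{r_n}\rangle=\int_\Om\big[f_j(x,q^a+r_n,1)-f_j(x,q^a,1)-f_j(x,r_n,0)\big]\,dx\,.
$$
Comparing the first term in brackets either with the second or with the third, we get
$$
|\delta_{q+r_n}-\delta_q-\omega_{r_n}|_w\le2\int_\Om\min\{|r_n|,1+|q^a|\}\,dx\,,
$$
which tends to $0$ by dominated convergence.
\end{proof}

A {\it compatible system\/} $\muu\in SGY([0,+\infty),\ol\Om;Y)$ is a family of measures $\muu_{t_1\dots t_m}\in GY(\ol\Om;Y^m)$, indexed by $0\le t_1<\dots<t_m$, such that omitting some of the times amounts to projecting out the corresponding factors of $Y^m$. It is {\it weakly$^*$ left-continuous\/} if $\muu_{s_1\dots s_m}\wto\muu_{t_1\dots t_m}$ as $s_j\to t_j$ with $s_j\le t_j$. For a continuous, positively one-homogeneous function $h\ge0$ on $Y$ we set
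\begin{equation}\label{diss}
\D_h(\muu;0,T):=\sup\sum_{i=1}^N\langle h(y'-y),\muu_{t_{i-1}t_i}(x,y,y',\eta)\rangle\,,
\end{equation}
where $0=t_0<\dots<t_N=T$ ranges over the subdivisions of $[0,T]$. The {\it variation\/} ${\rm Var}(\muu;0,T)$ corresponds to $h(y)=|y|$.

\subsection{Mechanical preliminaries}
We put $\Xi:=\MD{\times}\R$. Points of $\Xi$ are written $y=(\xi,\theta)$, and $\Xi$-valued fields are written $q=(p,z)$, $\tilde q=(\tilde p,\tilde z)$, and so on.

\medskip\noindent{\bf The elastic energy.}
The elasticity tensor $\C$ is a symmetric positive definite operator on $\Mnn$. We endow $X:=L^2(\Om;\Mnn)$ with the scalar product $\pc{e}{e'}:=\int_\Om\C e{\,:\,}e'\,dx$ and the associated norm $\|\cdot\|_\C$. The elastic energy is $\QQ(e):=\frac12\|e\|_\C^2$.

\medskip\noindent{\bf Dissipation and softening.}
The dissipation density $H\colon\Xi\to[0,+\infty)$ is convex and positively one-homogeneous. We assume that $H$ and the softening potential $V\colon\R\to\R$ satisfy, for some constants $b_V,c>0$,
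\begin{gather}
H(\xi,-\theta)=H(\xi,\theta)\,,\label{even}\\
V\text{ is $b_V$-Lipschitz}\,,\qquad\lim_{|\theta|\to\infty}V(\theta)/|\theta|=-b_V\,,\label{hypV}\\
G(y):=H(y)-b_V|\theta|\ge c|y|\,.\label{coerc}
\end{gather}
These conditions follow from the hypotheses of \cite[Section~2.2]{DDMM}. There $H$ is the support function of a compact convex set $K\subset\Xi$, symmetric in the last variable, which contains a ball of radius $A>0$ about the origin and the points $(0,\pm a_K)$. The function $V$ is concave, with $V'(\pm\infty)=\mp b_V$ and $0<b_V<a_K$. This gives \eqref{even} and \eqref{hypV}. As $H(y)\ge A|y|$ and $H(y)\ge a_K|\theta|$, it also gives \eqref{coerc} with $c=(1-b_V/a_K)A$.

For $q\in L^1(\Om;\Xi)$ and $z\in M_b(\ol\Om)$ we set
$$
\HH(q):=\int_\Om H(q)\,dx\,,\quad\G(q):=\int_\Om G(q)\,dx\,,\quad\V(z):=\int_\Om V(z^a)\,dx-b_V\|z^s\|_1\,.
$$
Let $\{V\}(\theta,\eta):=\eta V(\theta/\eta)$ for $\eta>0$ and $\{V\}(\theta,\eta):=-b_V|\theta|$ for $\eta\le0$. By \eqref{hypV} this function belongs to $C^{hom}$, and $\V(z)=\langle\{V\},\delta_{(p,z)}\rangle$ for every $(p,z)\in M_b(\ol\Om;\Xi)$.

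\medskip\noindent{\bf Admissible states and increments.}
For $w\in H^1(\Om;\R^2)$ let $A(w)$ be the set of $(u,e,p)\in BD(\Om){\times}X{\times}M_b(\ol\Om;\MD)$ such that
$$
Eu=e+p\ \text{ in }\Om\,,\qquad p=(w-u){\,\odot\,}\nu\,{\mathcal H}^1\ \text{ on }\Ga_0\,,
$$
where $\nu$ is the outer normal and ${\mathcal H}^1$ is the length measure. The subset $A_{reg}(w)$ is defined by the further conditions $u\in W^{1,1}_{loc}(\Om;\R^2)$ and $p\in L^1(\Om;\MD)$, which force $u=w$ on $\Ga_0$. We call {\it increments\/} the elements of the vector space
$$
\A:=\{(\tilde u,\tilde e,\tilde q):(\tilde u,\tilde e,\tilde p)\in A_{reg}(0),\ \tilde z\in L^1(\Om)\}\,.
$$
Note that $A(w)+A_{reg}(0)\subset A(w)$.

\section{Reduction to a convex problem}

\subsection{Concentration on shear bands}
We first show that an increment can be concentrated without changing its effect on $u$ and $e$. This is the only argument which is specific to the plane.

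\begin{lemma}\label{bands}
For every $(\tilde u,\tilde e,\tilde q)\in\A$ there is a sequence $(\tilde u_n,\tilde e_n,\tilde q_n)\in\A$ such that
$$
\tilde u_n\to\tilde u\ \text{ in }L^1,\qquad\tilde e_n\to\tilde e\ \text{ in }X,\qquad\tilde q_n\to0\ \text{ in measure},\qquad\omega_{\tilde q_n}\wto\omega_{\tilde q}\,.
$$
\end{lemma}

\begin{proof}
Fix $\e>0$. Approximating $\tilde q$ by a step function on disjoint squares, and cutting off in each square, we find a finite sum
$$
r=\sum_j\varphi_jy_j\qquad\text{with}\qquad\|r-\tilde q\|_1<\e\,,
$$
where $y_j=(\xi_j,\theta_j)\in\Xi$ and the functions $\varphi_j\in C_c^\infty(\Om)$ have disjoint supports. A matrix $\xi\in\MD$ has eigenvalues $\pm\gamma$, with orthonormal eigenvectors $v_\pm$, so that $\xi=\gamma(v_+-v_-){\,\odot\,}(v_++v_-)$. We may thus write $\xi_j=a_j{\,\odot\,}b_j$ with $|b_j|=1$.

Let $\rho_n$ be the $\frac1n$-periodic function equal to $n$ on $[0,\frac1{n^2})$ and to $0$ on $[\frac1{n^2},\frac1n)$. The function $h_n(s):=\int_0^s(\rho_n-1)$ satisfies $|h_n|\le\frac1n$. Hence $\rho_n(b_j{\cdot}x)\to1$ in the sense of distributions, and, since $\rho_n\ge0$, also against test functions in $C_c(\Om)$. Define
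\begin{gather*}
\hat u_n:=\sum_jh_n(b_j{\cdot}x)\,\varphi_j\,a_j\,,\qquad\hat e_n:=\sum_jh_n(b_j{\cdot}x)\,a_j{\,\odot\,}\nabla\varphi_j\,,\\
r_n:=\sum_j\rho_n(b_j{\cdot}x)\,\varphi_j\,y_j\,.
\end{gather*}
The function $\hat u_n$ is Lipschitz with compact support, and
$$
E\hat u_n=\hat e_n+\sum_j\big(\rho_n(b_j{\cdot}x)-1\big)\varphi_j\,\xi_j\,,
$$
so that $(\hat u_n,\hat e_n,r_n-r)\in\A$. Both $\hat u_n$ and $\hat e_n$ tend to $0$ uniformly, and the area of $\{r_n\ne0\}$ is $O(1/n)$. Since the supports are disjoint, for $f\in C^{hom}$ we have
$$
\langle f,\omega_{r_n}\rangle=\sum_j\int_\Om\rho_n(b_j{\cdot}x)f(x,\varphi_jy_j,0)\,dx\ \longrightarrow\ \langle f,\omega_r\rangle\,.
$$
By \eqref{lip}, for $n$ large the increment $(u',e',q'):=(\tilde u+\hat u_n,\tilde e+\hat e_n,\tilde q-r+r_n)$ satisfies
$$
\|u'-\tilde u\|_1+\|e'-\tilde e\|_\C<\e\,,\qquad\int_\Om\min\{|q'|,1\}\,dx<2\e\,,\qquad|\omega_{q'}-\omega_{\tilde q}|_w<3\e\,.
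$$
Letting $\e\to0$ we obtain the required sequence.
\end{proof}

A concentrated increment can be added to several states simultaneously. Given $w_1,\dots,w_m\in H^1(\Om;\R^2)$, let $\RR_0$ be the set of all triples
$$
\big((u^1,\dots,u^m),(e^1,\dots,e^m),\delta_{(q^1,\dots,q^m)}\big)
$$
with $(u^j,e^j,p^j)\in A(w_j)$ and $z^j\in M_b(\ol\Om)$. Let $\RR(w_1,\dots,w_m)$ be the closure of $\RR_0$ in the metric space $L^1(\Om;\R^2)^m{\times}X^m{\times}M_*^+(\Xi^m)$. For $\alpha\in\{0,1\}^m$ and any vector $v$ we write $\alpha v:=(\alpha_1v,\dots,\alpha_mv)$.

\begin{corollary}\label{add}
For every $(\tilde u,\tilde e,\tilde q)\in\A$ and $\alpha\in\{0,1\}^m$, the translation by $(\alpha\tilde u,\alpha\tilde e,\omega_{\alpha\tilde q})$ maps $\RR(w_1,\dots,w_m)$ into itself.
\end{corollary}

\begin{proof}
The translation is continuous, so it suffices to consider a point $(u,e,\delta_q)\in\RR_0$. With the sequence of Lemma~\ref{bands} we have $(u+\alpha\tilde u_n,e+\alpha\tilde e_n,\delta_{q+\alpha\tilde q_n})\in\RR_0$. Moreover $\alpha\tilde q_n\to0$ in measure, and testing with $f(x,\alpha y,\eta)$ shows that $\omega_{\alpha\tilde q_n}\wto\omega_{\alpha\tilde q}$. By Lemma~\ref{split} these triples converge to $(u+\alpha\tilde u,e+\alpha\tilde e,\delta_q+\omega_{\alpha\tilde q})$.
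\end{proof}

\subsection{The stable set}
Let
$$
S:=\{e\in X:\ \pc{e}{\tilde e}+\G(\tilde q)\ge0\ \text{ for every }(\tilde u,\tilde e,\tilde q)\in\A\}\,.
$$
This set is closed and convex, and contains $0$.

\begin{proposition}\label{stable}
Let $e\in X$ and $\mu\in GY(\ol\Om;\Xi)$. If $e\in S$, then
\begin{equation}\label{stab}
\QQ(e)+\langle\{V\},\mu\rangle\le\QQ(e+\tilde e)+\HH(\tilde q)+\langle\{V\}(\theta+\eta\tilde z(x),\eta),\mu\rangle
\end{equation}
for every $(\tilde u,\tilde e,\tilde q)\in\A$. Conversely, if for some $z\in M_b(\ol\Om)$ we have
\begin{equation}\label{stab0}
\QQ(e)+\V(z)\le\QQ(e+\tilde e)+\HH(\tilde q)+\V(z+\tilde z)
\end{equation}
for every $(\tilde u,\tilde e,\tilde q)\in\A$, then $e\in S$.
\end{proposition}

\begin{proof}
For $\eta\ge0$ we have $\{V\}(\theta+\eta\tilde z(x),\eta)\ge\{V\}(\theta,\eta)-b_V\eta|\tilde z(x)|$ by \eqref{hypV}. Using \eqref{proj}, we see that the right-hand side of \eqref{stab} exceeds the left-hand side by at least $\pc{e}{\tilde e}+\G(\tilde q)$. This proves the first assertion.

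For the second one, fix $(\tilde u,\tilde e,\tilde q)\in\A$ and test \eqref{stab0} with the sequence of Lemma~\ref{bands}. We have $\HH(\tilde q_n)=\langle H,\omega_{\tilde q_n}\rangle\to\HH(\tilde q)$, while $\V(z+\tilde z_n)\to\V(z)-b_V\|\tilde z\|_1$ by Lemma~\ref{split}. Therefore
$$
0\le\pc{e}{\tilde e}+\QQ(\tilde e)+\G(\tilde q)\,.
$$
Apply this inequality to $\e(\tilde u,\tilde e,\tilde q)$, divide by $\e$, and let $\e\to0^+$.
\end{proof}

\subsection{Projections and increments}
Let $P$ be the projection of the Hilbert space $X$ onto $S$. If $e=P\bar e$ and $g=e-\bar e$, then
\begin{equation}\label{vi}
\pc{g}{e'-e}\ge0\qquad\text{for every }e'\in S\,.
\end{equation}
The next lemma realizes the correction $g$, approximately, by an increment.

\begin{lemma}\label{dual}
Let $e\in S$ and $g\in X$ satisfy \eqref{vi}. Then there is a sequence $(\tilde u_n,\tilde e_n,\tilde q_n)\in\A$ such that $\tilde e_n\to g$ in $X$ and $\G(\tilde q_n)\to-\pc{e}{g}$.
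\end{lemma}

\begin{proof}
Consider the cone
$$
\CC:=\{(\tilde e,\beta)\in X{\times}\R:\ (\tilde u,\tilde e,\tilde q)\in\A\text{ and }\G(\tilde q)\le\beta\text{ for some }\tilde u,\tilde q\}\,.
$$
It is convex: by \eqref{even} we may always replace $\tilde z$ by $|\tilde z|$, and $G$ is convex on $\{\theta\ge0\}$. Suppose that $(g,-\pc{e}{g})$ does not belong to the closure of $\CC$. By the Hahn--Banach Theorem there is $(\hat e,\gamma)\in X{\times}\R$ such that
$$
\pc{\hat e}{g}-\gamma\pc{e}{g}<0\le\pc{\hat e}{\tilde e}+\gamma\beta\qquad\text{for every }(\tilde e,\beta)\in\CC\,.
$$
Since $(0,1)\in\CC$, we have $\gamma\ge0$. Adding the second inequality, with $\beta=\G(\tilde q)$, to $\pc{e}{\tilde e}+\G(\tilde q)\ge0$, we find that $e':=(e+\hat e)/(1+\gamma)\in S$. But the first inequality says that $\pc{g}{e'-e}<0$, contrary to \eqref{vi}.

Hence there are increments with $\tilde e_n\to g$ and $\limsup_n\G(\tilde q_n)\le-\pc{e}{g}$. As $e\in S$, we also have $\G(\tilde q_n)\ge-\pc{e}{\tilde e_n}\to-\pc{e}{g}$.
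\end{proof}

\section{Globally stable evolutions of Young measures}

\subsection{Definitions and main result}
Fix $\ww\in AC_{loc}([0,+\infty);H^1(\Om;\R^2))$. The following notions are those of \cite[Definitions~4.1 and~4.6]{DDMM}.

\begin{definition}\label{AY}
Let $\uu\colon[0,+\infty)\to BD(\Om)$, $\ee\colon[0,+\infty)\to X$, and $\muu\in SGY([0,+\infty),\ol\Om;\Xi)$. We write $(\uu,\ee,\muu)\in AY([0,+\infty),\ww)$ if, whenever $0\le t_1<\dots<t_m$, one can find $(u_n^j,e_n^j,p_n^j)\in A(\ww(t_j))$ and $z_n^j\in M_b(\ol\Om)$ such that, as $n\to\infty$,
\begin{gather*}
u_n^j\wto\uu(t_j)\ \text{ weakly$^*$ in }BD(\Om)\,,\qquad e_n^j\to\ee(t_j)\ \text{ strongly in }X\,,\\
\delta_{(q_n^1,\dots,q_n^m)}\wto\muu_{t_1\dots t_m}\ \text{ weakly$^*$ in }GY(\ol\Om;\Xi^m)\,.
\end{gather*}
\end{definition}

\begin{definition}
A triple $(\uu,\ee,\muu)\in AY([0,+\infty),\ww)$ is a {\it globally stable quasistatic evolution of Young measures\/} with boundary datum $\ww$ if its three components are weakly$^*$ left-continuous and the following hold:
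\begin{itemize}
\item[(ev1)] for every $t\ge0$, inequality \eqref{stab} holds for all increments, with $e=\ee(t)$ and $\mu=\muu_t$;
\item[(ev2)] for every $T>0$, the variation ${\rm Var}(\muu;0,T)$ is finite and
\begin{multline*}
\QQ(\ee(T))+\D_H(\muu;0,T)+\langle\{V\},\muu_T\rangle\\
=\QQ(\ee(0))+\langle\{V\},\muu_0\rangle+\int_0^T\pc{\ee(t)}{E\dot\ww(t)}\,dt\,.
\end{multline*}
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{even}--\eqref{coerc}. Let $(u_0,e_0,p_0)\in A(\ww(0))$ and $z_0\in M_b(\ol\Om)$ satisfy
$$
\QQ(e_0)+\V(z_0)\le\QQ(e_0+\tilde e)+\HH(\tilde p,\tilde z)+\V(z_0+\tilde z)
$$
for all $(\tilde u,\tilde e,\tilde p)\in A_{reg}(0)$ and $\tilde z\in L^1(\Om)$, and put $q_0:=(p_0,z_0)$. Then $(u_0,e_0,\delta_{q_0})$ is the initial value $(\uu(0),\ee(0),\muu_0)$ of a globally stable quasistatic evolution of Young measures with boundary datum $\ww$.
\end{theorem}

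\subsection{The incremental problems}
By Proposition~\ref{stable} we have $e_0\in S$. For integers $k,i\ge1$ set $\Delta_k^i:=E\ww(\frac ik)-E\ww(\frac{i-1}k)$ and, starting from $e_k^0:=e_0$, define
$$
e_k^i:=P(e_k^{i-1}+\Delta_k^i)\,,\qquad g_k^i:=e_k^i-e_k^{i-1}-\Delta_k^i\,,\qquad d_k^i:=-\pc{e_k^i}{g_k^i}\,.
$$
This is Moreau's catching-up algorithm \cite{Mor77}; we include the proof of its convergence. In all sums below the index $i$ is at least $1$.

\begin{lemma}\label{catch}
There is a continuous function $\ee\colon[0,+\infty)\to S$, with $\ee(0)=e_0$, such that for every $t\ge0$, as $k\to\infty$,
\begin{align}
\sum_{i\le kt}g_k^i&\ \longrightarrow\ \bg(t):=\ee(t)-e_0-E\ww(t)+E\ww(0)\quad\text{in }X\,,\label{limg}\\
\sum_{i\le kt}d_k^i&\ \longrightarrow\ d(t):=\QQ(e_0)-\QQ(\ee(t))+\int_0^t\pc{\ee}{E\dot\ww}\,ds\,.\label{limd}
\end{align}
\end{lemma}

\begin{proof}
We work on $[0,T]$, with $T$ an arbitrary positive integer. Let $L:=\int_0^T\|E\dot\ww\|_\C\,ds$, and let $\tau_k\to0$ be the largest oscillation of $E\ww$ on a subinterval of length $1/k$. Since $e_k^{i-1}\in S$, the minimality and the nonexpansiveness of the projection give
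$$
\|g_k^i\|_\C\le\|\Delta_k^i\|_\C\,,\qquad\|e_k^i-e_k^{i-1}\|_\C\le\|\Delta_k^i\|_\C\le\tau_k\,.
$$
Let $\ee_k(t):=e_k^{\lceil kt\rceil}$, and let $\bg_k$ be the piecewise affine interpolation of the values
$$
\bg_k(\tfrac ik):=g_k^1+\dots+g_k^i=e_k^i-e_0-E\ww(\tfrac ik)+E\ww(0)\,,\qquad i\ge0\,.
$$
Then $\int_0^T\|\dot\bg_k\|_\C\,ds\le L$ and
\begin{equation}\label{close}
\big\|\bg_k(t)-\big(\ee_k(t)-e_0-E\ww(t)+E\ww(0)\big)\big\|_\C\le2\tau_k\,.
\end{equation}
By \eqref{vi} we have $\pc{\dot\bg_k}{\ee_k-\ee_l}\le0$ a.e.\ for all $k,l$, hence $\pc{\dot\bg_k-\dot\bg_l}{\ee_k-\ee_l}\le0$. Together with \eqref{close}, this gives
$$
\tfrac12\|\bg_k(t)-\bg_l(t)\|_\C^2=\int_0^t\pc{\dot\bg_k-\dot\bg_l}{\bg_k-\bg_l}\,ds\le4L(\tau_k+\tau_l)\,.
$$
So $\bg_k$ converges uniformly. By \eqref{close}, $\ee_k$ converges uniformly to a continuous function $\ee$ with values in $S$, and \eqref{limg} holds. Finally,
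$$
d_k^i=\QQ(e_k^{i-1})-\QQ(e_k^i)+\int_{(i-1)/k}^{i/k}\pc{\ee_k}{E\dot\ww}\,ds-\QQ(e_k^i-e_k^{i-1})\,.
$$
As $\sum_{i\le kT}\QQ(e_k^i-e_k^{i-1})\le\frac12L\tau_k$, summation over $i\le kt$ yields \eqref{limd}.
\end{proof}

\subsection{Proof of the main theorem}
Let $\ee$, $\bg$, and $d$ be the continuous functions of Lemma~\ref{catch}. By Lemma~\ref{dual} we can choose $(\tilde u_k^i,\tilde e_k^i,\tilde q_k^i)\in\A$ with
\begin{equation}\label{choice}
\|\tilde e_k^i-g_k^i\|_\C+|\G(\tilde q_k^i)-d_k^i|\le k^{-2}\,.
\end{equation}
Then for every $t\ge0$
\begin{equation}\label{sums}
\sum_{i\le kt}\tilde e_k^i\to\bg(t)\ \text{ in }X\,,\qquad\sum_{i\le kt}\G(\tilde q_k^i)\to d(t)\,.
\end{equation}

\medskip\noindent{\bf The displacement.}
Let $\vv_k(t):=\sum_{i\le kt}\tilde u_k^i$. By \eqref{korn}, \eqref{coerc}, and \eqref{sums}, there is a constant $C$ such that for $0\le s\le t$
\begin{equation}\label{equi}
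\limsup_{k\to\infty}\|\vv_k(t)-\vv_k(s)\|_{BD}\le C\big(\|\bg(t)-\bg(s)\|_\C+d(t)-d(s)\big)\,.
\end{equation}
As $\vv_k(0)=0$, the sequence $\vv_k(t)$ is bounded in $BD(\Om)$ for every $t$. Passing to a subsequence, we may assume that it converges in $L^1$ for every rational $t$. By \eqref{equi} and the continuity of $\bg$ and $d$, it is then a Cauchy sequence in $L^1$ for every $t$. By lower semicontinuity the limit $\vv(t)$ belongs to $BD(\Om)$ and inherits the bound \eqref{equi}. Thus
$$
\uu(t):=u_0+\ww(t)-\ww(0)+\vv(t)
$$
is continuous in the norm of $BD(\Om)$, and $\uu(0)=u_0$.

\medskip\noindent{\bf The Young measures.}
The set $\Sigma:=\{y\in\Xi:G(y)=1\}$ is compact by \eqref{coerc}. Let $Z:=[0,+\infty){\times}\ol\Om{\times}\Sigma$ and $Z_t:=[0,t]{\times}\ol\Om{\times}\Sigma$. We define nonnegative Radon measures $\lambda_k$ on $Z$ by
$$
\int_Z\phi(s,x,y)\,d\lambda_k:=\sum_i\int_{\{\tilde q_k^i\ne0\}}\phi\Big(\frac ik,x,\frac{\tilde q_k^i(x)}{G(\tilde q_k^i(x))}\Big)\,G(\tilde q_k^i(x))\,dx\,.
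$$
By \eqref{sums} we have $\lambda_k(Z_t)\to d(t)$ for every $t$. Hence a further subsequence converges, against $C_c(Z)$, to a nonnegative Radon measure $\lambda$. If $t<t'$, the compact set $Z_t$ lies in the interior of $Z_{t'}$ relative to $Z$, so that $d(t)\le\lambda(Z_t)\le d(t')$. Since $d$ is continuous,
\begin{equation}\label{mass}
\lambda(Z_t)=d(t)\qquad\text{for every }t\ge0\,.
\end{equation}
As $d(0)=0$, it follows that every time slice $\{s=t\}$ is $\lambda$-negligible.

Given $0\le t_1<\dots<t_m$, let $\alpha(s):=(1_{[0,t_1]}(s),\dots,1_{[0,t_m]}(s))$ and define
\begin{equation}\label{formula}
\langle f,\muu_{t_1\dots t_m}\rangle:=\langle f,\delta_{(q_0,\dots,q_0)}\rangle+\int_Zf(x,\alpha(s)y,0)\,d\lambda(s,x,y)
\end{equation}
for $f\in C^{hom}$. The last term is a positive functional supported in $\{\eta=0\}$, so that $\muu_{t_1\dots t_m}\in GY(\ol\Om;\Xi^m)$. Omitting a time amounts to omitting a component of $\alpha$, so the system is compatible. By \eqref{mass} we have $\muu_0=\delta_{q_0}$ and
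$$
|\langle f,\muu_{t_1\dots t_m}-\muu_{s_1\dots s_m}\rangle|\le C_f\sum_j|d(t_j)-d(s_j)|\,.
$$
In particular $\muu$ is weakly$^*$ continuous.

\medskip\noindent{\bf Stability and energy balance.}
Since $\ee(t)\in S$, condition (ev1) follows from Proposition~\ref{stable}. For $t<t'$ and $h$ as in \eqref{diss}, formula \eqref{formula} gives
$$
\langle h(y'-y),\muu_{tt'}\rangle=\int_{Z_{t'}\setminus Z_t}h(y)\,d\lambda\,.
$$
Therefore every sum in \eqref{diss} equals $\int_{Z_T}h(y)\,d\lambda$. In particular ${\rm Var}(\muu;0,T)$ is finite, and
$$
\D_H(\muu;0,T)+\langle\{V\},\muu_T\rangle-\langle\{V\},\muu_0\rangle=\int_{Z_T}\big(H(y)-b_V|\theta|\big)\,d\lambda=\lambda(Z_T)=d(T)\,.
$$
By the definition of $d$ in \eqref{limd}, this is (ev2).

\medskip\noindent{\bf Admissibility.}
Fix $0\le t_1<\dots<t_m$ and let $\RR:=\RR(\ww(t_1),\dots,\ww(t_m))$. Put
$$
u^j:=u_0+\ww(t_j)-\ww(0)\,,\qquad e^j:=e_0+E\ww(t_j)-E\ww(0)\,.
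$$
Since $(u^j,e^j,p_0)\in A(\ww(t_j))$, the triple $((u^j)_j,(e^j)_j,\delta_{(q_0,\dots,q_0)})$ belongs to $\RR$. For fixed $k$ we apply Corollary~\ref{add} once for each $i\le kt_m$, with the increment $(\tilde u_k^i,\tilde e_k^i,\tilde q_k^i)$ and the vector $\alpha(i/k)$. This gives
\begin{equation}\label{inR}
\Big(\big(u^j+\vv_k(t_j)\big)_j\,,\ \Big(e^j+\sum_{i\le kt_j}\tilde e_k^i\Big)_j\,,\ \delta_{(q_0,\dots,q_0)}+\sum_{i\le kt_m}\omega_{\alpha(i/k)\tilde q_k^i}\Big)\in\RR\,.
\end{equation}
As $k\to\infty$, the first two components tend to $(\uu(t_j))_j$ and $(\ee(t_j))_j$. For the third one, by homogeneity,
$$
\sum_{i\le kt_m}\langle f,\omega_{\alpha(i/k)\tilde q_k^i}\rangle=\int_Zf(x,\alpha(s)y,0)\,d\lambda_k\ \longrightarrow\ \int_Zf(x,\alpha(s)y,0)\,d\lambda\,,
$$
because the integrand is bounded, has compact support, and is continuous outside the $\lambda$-negligible slices $\{s=t_j\}$. Since $\RR$ is closed, \eqref{inR} and \eqref{formula} imply
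$$
\big((\uu(t_j))_j,(\ee(t_j))_j,\muu_{t_1\dots t_m}\big)\in\RR\,.
$$
This triple is therefore the limit of a sequence in $\RR_0$. Such a sequence has all the properties required in Definition~\ref{AY}, except that $u_n^j\to\uu(t_j)$ is known only in $L^1$. However, the convergence of $\delta_{(q_n^1,\dots,q_n^m)}$ bounds $\|p_n^j\|_1$, and $Eu_n^j=e_n^j+p_n^j$ in $\Om$. Hence $u_n^j$ is bounded in $BD(\Om)$ and converges weakly$^*$. Thus $(\uu,\ee,\muu)\in AY([0,+\infty),\ww)$, and Theorem~\ref{main} is proved.\qed

\section{An example}\label{exa}

We carry out the construction for a normalized version of the homogeneous shear studied in \cite[Section~5]{DDMM}. Let $\Ga_0=\partial\Om$, let $\C$ be the identity on $\MD$, and let
$$
H(y)=|y|\,,\qquad V(\theta)=\tfrac12-\tfrac12\sqrt{1+\theta^2}\,,\qquad\ww(t,x)=t\xi_0x\,,
$$
with $\xi_0\in\MD$ and $|\xi_0|=1$. We take $u_0$, $e_0$, $p_0$ equal to zero and $z_0$ constant.

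Here $b_V=\frac12$. With $t_*:=\sqrt3/2$, the Cauchy inequality gives $G(\xi,\theta)\ge t_*|\xi|$, with equality at $y_0:=(\xi_0,1/\sqrt3)$. Every increment satisfies $\int_\Om(\tilde e+\tilde p)\,dx=0$, so that $s\xi_0\in S$ for $0\le s\le t_*$. On the other hand, the increment $(0,-\xi_0,y_0)$ shows that $\pc{\xi_0}{e'-t_*\xi_0}\le0$ for every $e'\in S$. Hence $P(s\xi_0)=\min\{s,t_*\}\xi_0$ for $s\ge0$.

It follows that \eqref{choice} holds, with zero error, for the increments $\beta_k^i(0,-\xi_0,y_0)$, where $\beta_k^i$ is the length of $[\frac{i-1}k,\frac ik]\cap[t_*,+\infty)$. The resulting evolution is
\begin{gather*}
\uu(t,x)=t\xi_0x\,,\qquad\ee(t)=\min\{t,t_*\}\xi_0\,,\\
\muu_{t_1\dots t_m}=\delta_{(q_0,\dots,q_0)}+\int_{t_*}^{+\infty}\omega_{\alpha(s)y_0}\,ds\,.
\end{gather*}
The displacement and the elastic strain agree with those found in \cite[Theorem~5.1]{DDMM}, but the Young measures do not. In that solution $z$ concentrates with both signs, and the same bands are active at all times. In the present one $z$ only increases, and new bands are used at each instant.

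\end{document}
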